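\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{0.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\step}[1]{\medskip\noindent\texttt{#1}}
\DeclareMathOperator{\curl}{curl}
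\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Prescribed generalized helicity for $C^{1/2}$ solutions\\ of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth solutions of the 3D incompressible Euler equations conserve helicity. Giri, Kwon, and Novack extended the helicity to certain rough vector fields and prescribed it for weak solutions with slightly less than $1/3$ of a derivative in $L^3$. We prescribe it for weak solutions of H\"older class $C^{1/2}$, well above the Onsager threshold. This is the largest H\"older exponent at which the helicity is not automatically classical. Below the exponent $1/2$ we characterize all possible helicity profiles, and we realize each of them with an absolutely convergent Fourier series for the helicity. Below the exponent $1/3$ we prescribe the energy profile as well.
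\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{helicity} of a smooth vector field $u$ on $\T^3=\R^3/\Z^3$ is $H(u)=H(u,u)$, where
\begin{equation}\label{def:hel}
H(u_1,u_2):=\int_{\T^3}u_1\cdot\curl u_2\,dx\,.
\end{equation}
By results of Moreau~\cite{Moreau} and Moffatt~\cite{Moffatt}, it is constant in time along smooth solutions of the incompressible Euler equations
\begin{equation}\label{euler}
\partial_tu+\dv(u\otimes u)+\nabla p=0\,,\qquad \dv u=0\,.
\end{equation}
We study how regular a weak solution can be while violating this law. As usual, a weak solution is a divergence-free field which satisfies the first equation against all divergence-free test fields.

\subsection{Motivation and background}
For the kinetic energy, the H\"older threshold is $1/3$. Solutions in $L^\infty_tC^\beta_x$ conserve energy if $\beta>1/3$~\cite{CET}, and need not do so if $\beta<1/3$~\cite{Isett,BDLSV}. Helicity involves one more derivative. The integral \eqref{def:hel} extends by duality to $H^{1/2}$, and we call this extension the \emph{classical} helicity. It is conserved by solutions in $L^3_tB^{2/3}_{3,c(\mathbb N)}\cap L^\infty_tH^{1/2}$~\cite{CCFS}; other criteria appear in~\cite{Chae,DeRosa,BoT}. Buckmaster and Vicol~\cite[Conjecture~2.7]{BV} conjectured that conservation can fail in $C_tH^{1/2}$.

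The work closest to ours is that of Giri, Kwon, and Novack~\cite{GKN}, who introduced the generalized helicity recalled below. Given $\beta<1/2$ and smooth functions $e>0$ and $h$, they construct by convex integration a weak solution in
\begin{equation}\label{gkn}
C\big([0,T];H^\beta\cap L^{1/(1-2\beta)}\big)
\end{equation}
with kinetic energy $e(t)$ and generalized helicity $h(t)$. As in~\cite{NV}, this class gives no bound in $L^\infty$, and it gives less than $1/3$ of a derivative in $L^3$. It therefore lies on the flexible side of the threshold for the energy. This suggests the following question.

\smallskip
\noindent\textbf{Question:} Can the generalized helicity vary along a H\"older continuous solution, and can it do so at a regularity which forces the energy to be conserved?
\smallskip

\noindent The answer to both parts is yes, at every H\"older exponent up to and including $1/2$.

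\subsection{Generalized helicity and main results}
We write $\hat u(k)=\int_{\T^3}u\,e^{-2\pi ik\cdot x}dx$ and $\varphi_\eps=\eps^{-3}\varphi(\cdot/\eps)$. Let $\tilde\varphi\in C_c^\infty(\R;[0,1])$ equal $1$ near the origin. The associated Littlewood--Paley projections $\bp_m$ have symbols $\tilde\varphi(|k|)$ for $m=0$ and $\tilde\varphi(2^{-m}|k|)-\tilde\varphi(2^{1-m}|k|)$ for $m\ge1$.

\begin{definition}[\textbf{Generalized helicity}, \cite{GKN}]\label{def:gen}
A field $u\in L^2(\T^3)$ has generalized helicity $H(u)\in\R$ if
\begin{enumerate}[(i)]
\item $H(\varphi_\eps*u,u)\to H(u)$ as $\eps\to0$ for every Schwartz function $\varphi$ of integral one, and
\item $\sum_{m,m'\ge0}|H(\bp_mu,\bp_{m'}u)|<\infty$ for every choice of $\tilde\varphi$.
\end{enumerate}
\end{definition}

\begin{theorem}[\textbf{Prescribed helicity in $C^{1/2}$}]\label{thm:main}
Let $T,E>0$, and let $h:[0,T]\to\R$ be Lipschitz. There is a weak solution $u\in C^{1/2}([0,T]\times\T^3)$ of \eqref{euler} such that, for every $t\in[0,T]$, the generalized helicity of $u(t)$ exists and
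\[
\tfrac12\|u(t)\|_{L^2}^2=E\,,\qquad H(u(t))=h(t)\,.
\]
\end{theorem}

These solutions belong to all of the spaces \eqref{gkn} at once. Their energy has to be constant by~\cite{CET}. For $\beta>1/2$ we have $C^\beta\subset H^{1/2}$, so the theorem covers every H\"older class in which Definition~\ref{def:gen} goes beyond the classical helicity.

Slightly below the endpoint, we can allow more profiles and a more demanding notion of helicity. The contribution of the mode $k$ to the helicity is the real number
\[
S_u(k):=\overline{\hat u(k)}\cdot\big(2\pi ik\times\hat u(k)\big)\,.
\]
If $\sum_k|S_u(k)|<\infty$, then $u$ has generalized helicity $\sum_kS_u(k)$. Indeed, (i) holds by dominated convergence, and (ii) holds because each $k$ is seen by a bounded number of the $\bp_m$. In this case the helicity does not depend on any grouping or ordering of the modes.

Let $\mathcal P$ be the class of functions $h=\sum_ih_i$ on $[0,T]$, where the $h_i$ are continuous and $\sum_i|h_i(t)|<\infty$ for each $t$. It contains all continuous functions and, for instance, the indicator function of any closed set.

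\begin{theorem}[\textbf{All helicity profiles}]\label{thm:profiles}
Let $T>0$.
\begin{enumerate}[(a)]
\item Let $h\in\mathcal P$ and $E>0$. There is a weak solution $u$ of \eqref{euler} with energy $E$ which belongs to $C^\beta([0,T]\times\T^3)$ for every $\beta<1/2$ and satisfies
\[
\sum_{k\in\Z^3}|S_{u(t)}(k)|<\infty\,,\qquad\sum_{k\in\Z^3}S_{u(t)}(k)=h(t)\qquad\text{for every }t\in[0,T]\,.
\]
In each of these H\"older spaces, $u$ is a limit of smooth solutions with zero helicity.
\item Let $h\in\mathcal P$, let $e:[0,T]\to(0,\infty)$ be smooth, and let $0<\beta<1/3$. There is a weak solution $u\in C^\beta([0,T]\times\T^3)$ with kinetic energy $e(t)$ and generalized helicity $h(t)$ for every $t$.
\item Conversely, if $u:[0,T]\to L^2(\T^3)$ is weakly continuous and each $u(t)$ has a generalized helicity, then $t\mapsto H(u(t))$ belongs to $\mathcal P$.
\end{enumerate}
\end{theorem}

\begin{remark}[\textbf{Sharpness}]
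Part (b) is false for $\beta>1/3$ by~\cite{CET}. The approximation property in (a) is false for $\beta>1/2$ unless $h\equiv0$, since the helicity is then continuous on $C^\beta$. Thus $1/2$ is the H\"older threshold for helicity conservation among strong limits of smooth solutions.
\end{remark}

\begin{remark}[\textbf{What is not proved}]
We do not decide whether an arbitrary weak solution in $C^\beta$ with $1/2<\beta\le2/3$ conserves helicity, and we do not prove the conjecture of~\cite{BV}. For non-constant $e$, the regularity in (b) neither implies nor follows from \eqref{gkn}.
\end{remark}

\subsection{Ideas of the proof}
The helicity is produced without convex integration, and all of our approximations solve \eqref{euler} exactly. They consist of a planar Euler flow and a passively transported third component, a classical source of rough solutions~\cite{DM,BaT}. Gluing compactly supported radial vortices into a background flow was used by Crouseilles and Faou~\cite{CF} to obtain quasi-periodic solutions; see~\cite{FM} for gluing at infinitely many scales. Convex integration enters only in Theorem~\ref{thm:profiles}(b), through a theorem of Enciso, Pe\~nafiel-Tom\'as, and Peralta-Salas~\cite{EPP}.

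\subsubsection{Helicity is the slope of a two-point correlation}
The helicity is the divergence at $z=0$ of $\int u(x+z)\times u(x)\,dx$. Our building block is a cell of size $\rho$ in which two spots of vertical velocity orbit next to a vortex. Its correlation vanishes for $|z|\ll\rho$, so it has no helicity, but for $|z|\approx\rho$ the correlation oscillates in time. If each dyadic scale carries about $\rho^{-2}$ cells of amplitude $\rho^{1/2}$, their correlations add up to a function of size $|z|$ with a time-dependent slope.

\subsubsection{Cantor profiles leave room for all scales}
At the amplitude $\rho^{1/2}$, the cells of each scale must cover a fixed fraction of the domain. They cannot all be disjoint. We therefore build them from a Cantor function of class $C^{1/2}$. The fluid then moves rigidly away from a null set, and smaller cells can be placed inside larger ones at no cost in the equation.

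\subsubsection{Random signs and angles}
The slope must be the same in every direction, and distinct cells must not contribute to it jointly. We obtain both properties by choosing the parameters of the cells at random.

\subsubsection{Odd kernels are invisible to the helicity series}
Theorem~\ref{thm:profiles}(a) uses a second, deterministic construction. If $G$ is odd, every mode of the field $(0,f,(G*f)')(x_1)$ has zero helicity. We use this freedom to move the third component off the support of $f$, after which small vortices can make its average vary in time. Below $H^{1/2}$, the Fourier formula for the winding number of a circle map fails in a similar way~\cite{BK,Kahane}.

\section{Inductive assumptions and main propositions}

\subsection{General notations}
In the plane, $x^\perp=(-x_2,x_1)$, $R_\alpha$ is the rotation by the angle $\alpha$, and $e_\alpha=R_\alpha(1,0)$. H\"older quotients are taken over pairs of points at distance at most $1$, so that the norms increase with the exponent. A field $u=(v,\theta)$ which does not depend on $x_3$ solves \eqref{euler} whenever
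\begin{equation}\label{planar}
\partial_tv+\dv(v\otimes v)+\nabla p=0\,,\qquad\dv v=0\,,\qquad\partial_t\theta+\dv(\theta v)=0
\end{equation}
on $\T^2$. Solutions on $\R^2$ which are supported, together with their pressure, in the disk $\mathbb B=\{|x|<1/4\}$ are also regarded as solutions on $\T^2$.

\subsection{Two-point correlations}
For $u\in L^2(\T^3)$, define the bounded continuous field
\[
A_u(z):=\int_{\T^3}u(x+z)\times u(x)\,dx\,,\qquad z\in\R^3\,.
\]
If $u=(v,\theta)$ does not depend on $x_3$, then $A_u$ does not depend on $z_3$, and its horizontal part is
\begin{equation}\label{def:B}
B[\theta,v](z):=\int\big(\theta(x+z)-\theta(x-z)\big)v^\perp(x)\,dx=\int\theta(x)\big(v(x-z)-v(x+z)\big)^\perp dx\,.
\end{equation}
For fields supported in $\overline{\mathbb B}$ and $|z|<1/2$, these integrals are the same over $\T^2$ and over $\R^2$.

\begin{lemma}[\textbf{A criterion for the generalized helicity}]\label{lem:crit}
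Let $u,u'\in L^2(\T^3)$ and $h\in\R$. Assume that $u'$ has a generalized helicity and that $\dv A_u=\dv A_{u'}+h+\dv\mathcal E$ on $\R^3$, where $\mathcal E$ is continuous and $|\mathcal E(z)|\les|z|^{5/4}$. Then $u$ has generalized helicity $H(u')+h$.
\end{lemma}

\begin{proof}
For smooth $u$ we have $\dv A_u(z)=\int u(x)\cdot\curl u(x+z)\,dx$. Hence $H(\varphi_\eps*u,u)=-\int\nabla\varphi_\eps\cdot A_u\,dz$ for every Schwartz function $\varphi$, and by density this holds for $u\in L^2$. It follows that
\begin{equation}\label{crit}
H(\varphi_\eps*u,u)=H(\varphi_\eps*u',u')+h\int\varphi+O_\varphi(\eps^{1/4})\,,
\end{equation}
which gives (i). For (ii), note that $H(\bp_mu,\bp_{m'}u)=H(\bp_m\bp_{m'}u,u)$, and that $\bp_m\bp_{m'}=0$ when $|m-m'|$ exceeds a constant depending on $\tilde\varphi$. In the remaining cases with $m,m'\ge1$, the operator $\bp_m\bp_{m'}$ is convolution with $\varphi_{2^{-m}}$, where $\varphi$ is one of finitely many Schwartz functions of integral zero. By \eqref{crit}, the corresponding terms for $u$ and $u'$ differ by $O(2^{-m/4})$, which is summable.
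\end{proof}

\begin{corollary}[\textbf{Adding a symmetric field}]\label{cor:add}
Let $U,W\in L^2(\T^3)$ have disjoint supports, and suppose that $U$ has a generalized helicity. If $W$ is parallel to a fixed vector, or is odd about some point, then $U+W$ has generalized helicity $H(U)$.
\end{corollary}

\begin{proof}
We have $A_W=0$. This is clear in the first case. If $W$ is odd about the origin, say, the substitution $x\mapsto-x-z$ gives $A_W=-A_W$. Therefore $\mathcal E=A_{U+W}-A_U$ is bounded and vanishes near $z=0$, and Lemma~\ref{lem:crit} applies.
\end{proof}

\subsection{Inductive hypothesis}
For Theorem~\ref{thm:main} we add one cell at each step and propagate the following property.

\begin{hypothesis}[\textbf{Piecewise rigid motion}]\label{hyp}
The pair $u_q=(v_q,\theta_q)$ is a continuous solution of \eqref{planar} on $[0,T]\times\R^2$, supported with its pressure in $\mathbb B$. There are a compact set $\Gamma_q\subset\mathbb B$ and homeomorphisms $X_q(t,\cdot)$ of $\R^2$, equal to the identity at $t=0$ and outside $\mathbb B$, with the following properties.
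\begin{enumerate}[(i)]
\item $\partial_tX_q=v_q(t,X_q)$ and $\theta_q(t,X_q(t,x))=\theta_q(0,x)$.
\item Let $D$ be a closed disk of radius $r$ disjoint from $\Gamma_q$. Then $\theta_q(0,\cdot)$ is constant on $D$, and
\[
X_q(t,x)=a(t)+R_{\Omega t}(x-a(0))\qquad\text{for }x\in D\,,
\]
where $a$ is a smooth curve starting at the center of $D$ and $\Omega$ is a constant with $|\Omega|\le2r^{-1/2}$.
\end{enumerate}
\end{hypothesis}

In particular, on the moving disk $X_q(t,D)$ the scalar $\theta_q$ is constant and $v_q=\dot a+\Omega(x-a)^\perp$.

\subsection{Main propositions and proof of the main theorems}
The first proposition is proved in Sections~\ref{sec:blocks}--\ref{sec:hel}, and the second in Section~\ref{sec:abs}.

\begin{proposition}[\textbf{Prescribed correlation}]\label{prop:end}
Let $h$ be Lipschitz and $\eps>0$. There is a weak solution $U=(v,\theta)\in C^{1/2}([0,T]\times\T^3)$ of \eqref{euler}, independent of $x_3$ and supported in $\overline{\mathbb B}\times\T$, such that $|U|\le\eps$ and
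\begin{equation}\label{corr}
\big|B[\theta(t),v(t)](z)-\tfrac12h(t)z\big|\les|z|^{5/4}\qquad\text{for all }t\in[0,T]\,,\ z\in\R^2\,.
\end{equation}
\end{proposition}

\begin{proposition}[\textbf{Prescribed helicity series}]\label{prop:abs}
Let $h\in\mathcal P$ and $\eps>0$. There are smooth solutions of \eqref{euler} with zero helicity, vanishing for $0.6\le x_1\le0.7$, which converge in $C^\beta([0,T]\times\T^3)$ for every $\beta<1/2$. Their limit $U$ satisfies $|U|\le\eps$, and for every $t$ the series $\sum_kS_{U(t)}(k)$ converges absolutely to $h(t)$.
\end{proposition}

We also use the following result. It is \cite[Theorem~1.7]{EPP} applied to the zero subsolution.

\begin{theorem}[\textbf{Compactly supported solutions with prescribed energy}, \cite{EPP}]\label{thm:EPP}
Let $\mathcal O\subset\R^3$ be a ball, $0<\beta<1/3$, and $\tilde e\in C^\infty([0,T];(0,\infty))$. There is a weak solution $W_0\in C^\beta([0,T]\times\R^3)$ of the Euler equations which vanishes outside $\mathcal O$ and satisfies $\int|W_0(t)|^2dx=\tilde e(t)$.
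\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:profiles}]
Let $U$ be given by either proposition. It vanishes in the slab $\{0.6\le x_1\le0.7\}$. By~\cite{CET} its energy is a constant $E_0\le\eps^2/2$, and we choose $\eps$ so that $E_0<E$, or $E_0<\min e$ in case (b). We will use that a sum of weak solutions with disjoint supports is a weak solution.

\step{Step 1: Constant energy.} In the case of Proposition~\ref{prop:end}, we have $\dv A_{U(t)}=h(t)+\dv\mathcal E$, where $\mathcal E$ is the horizontal field $B[\theta(t),v(t)](z_1,z_2)-\frac12h(t)(z_1,z_2)$. Lemma~\ref{lem:crit} with $u'=0$ gives $H(U(t))=h(t)$. In the case of Proposition~\ref{prop:abs}, the same identity follows from absolute convergence. Let $W=(0,W_2(x_1),0)$ be a smooth shear flow of energy $E-E_0$ supported in the open slab, and set $u=U+W$. By Corollary~\ref{cor:add}, $H(u(t))=h(t)$. This proves Theorem~\ref{thm:main}. For Theorem~\ref{thm:profiles}(a), note that $S_{u(t)}-S_{U(t)}$ decays rapidly because $W$ is smooth, and add $W$ to the smooth approximations.

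\step{Step 2: Prescribed energy.} Take $U$ from Proposition~\ref{prop:abs}. Apply Theorem~\ref{thm:EPP} with $\tilde e=e-E_0$ in the ball of radius $0.01$ about $(0.67,0,0)$. Near this ball, a divergence-free test field on $\T^3$ is a curl, and we may cut off its potential. Hence $W_0$ is also a weak solution on $\T^3$. With $x_*=(0.65,0,0)$, set
\[
W(t,x)=W_0(t,x)-W_0(t,2x_*-x)\,.
\]
The two terms are weak solutions with disjoint supports in the open slab, and $W$ is odd about $x_*$. Thus $u=U+W$ has energy $e(t)$, and it has generalized helicity $h(t)$ by Corollary~\ref{cor:add}. This proves (b).

\step{Step 3: The converse.} Fix $\tilde\varphi$ and set $h_m(t)=H(\bp_mu(t),u(t))$. This function involves finitely many Fourier coefficients, so it is continuous. Definition~\ref{def:gen}(i) gives $\sum_mh_m(t)=H(u(t))$. Since $h_m=\sum_{m'}H(\bp_mu,\bp_{m'}u)$, Definition~\ref{def:gen}(ii) gives $\sum_m|h_m(t)|<\infty$. This proves (c).
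\end{proof}

\section{Building blocks}\label{sec:blocks}

\subsection{Cantor vortices and cells}
Let $\mathcal C\subset[1/2,1]$ be the Cantor set obtained by repeatedly removing open middle halves. Let $c:[0,\infty)\to[0,1]$ be its non-increasing Cantor function, with $c=1$ on $[0,1/2]$ and $c=0$ on $[1,\infty)$. Then $c\in C^{1/2}$, and $c$ is locally constant off $\mathcal C$. For $\delta\le1$, the $\delta$-neighborhood of $\mathcal C$ has measure $O(\delta^{1/2})$. For $y\in\R^2$, set
\[
V(y)=c(|y|)\,y^\perp\,,\qquad\Psi(y)=\int_{|y|}^\infty s\,c(s)\,ds\,,\qquad\Theta_\phi(y)=c\big(8|y-\tfrac14e_\phi|\big)-c\big(8|y+\tfrac14e_\phi|\big)\,.
\]
Then $V^\perp=\nabla\Psi$. Moreover, $V$ is a steady planar Euler flow with the compactly supported pressure $-\int_{|y|}^\infty s\,c(s)^2ds$, as one sees by approximating $c$ uniformly by smooth functions. The function $\Theta_\phi$ has mean zero and is supported in $\{|y|\le3/8\}$.

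\begin{definition}[\textbf{Cells}]\label{def:cell}
Let $\rho>0$, $\alpha,\phi\in\R/2\pi\Z$, $\sigma\in\{\pm1\}$, $|\nu|\le\rho^{-1/2}$, and $\lambda\in\R$. With $y=R_{-\alpha}x/\rho$, the cell with these parameters is $(w,\vartheta)$, where $w=w'+w''$ and
\[
w'(x)=\sigma\rho^{1/2}R_\alpha V(y-3e_0)\,,\qquad w''(x)=\nu\rho\,V(x/\rho)\,,\qquad
\vartheta(t,x)=-\sigma\lambda\rho^{1/2}\cos\phi\;\Theta_{\phi+\nu t}(y)\,.
\]
Its \emph{support set} $\Sigma$ is the union of the two disks $\{|y|\le1\}$ and $\{|y-3e_0|\le1\}$. Its \emph{singular set} $\Gamma$ is the set of $x$ for which one of $|y|$, $|y-3e_0|$, $8|y\pm\frac14e_\phi|$ lies in $\mathcal C$.
\end{definition}

\begin{lemma}[\textbf{Properties of a cell}]\label{lem:cell}
The following hold.
\begin{enumerate}[(1)]
\item The cell solves \eqref{planar} and is supported, with its pressure, in $\Sigma\subset\{|x|\le4\rho\}$. The field $w^\perp$ is the gradient of a function supported in $\Sigma$.
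\item $|(w,\vartheta)|\les(1+|\lambda|)\rho^{1/2}$ and $[(w,\vartheta(t))]_{C^{1/2}}\les1+|\lambda|$.
\item The field $w$ has a flow of homeomorphisms $Y_t$ which transports $\vartheta$, preserves $\Sigma$, and is the identity outside $\Sigma$. On any closed disk disjoint from $\Gamma$, the function $\vartheta(0,\cdot)$ is constant and $Y_t$ is a rigid rotation with a constant angular velocity of size at most $\rho^{-1/2}$.
\item We have $\partial\Sigma\subset\Gamma\subset\Sigma$. For $\delta\le8\rho$, the closed $\delta$-neighborhood of $\Gamma$ has area at most $C_0\rho^{3/2}\delta^{1/2}$, where $C_0$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The fields $w'$ and $w''$ are steady radial vortices with disjoint supports. On $\{|x|\le\rho/2\}$ we have $w=\nu x^\perp$, and $\vartheta$ is supported in this disk and rotates at the rate $\nu$. This gives (1). The flow $Y_t$ turns each circle about the center of a vortex at the rate $\sigma\rho^{-1/2}c(|y-3e_0|)$ or $\nu c(|y|)$, which gives (3). Items (2) and (4) follow from the properties of $c$ and $\mathcal C$ by scaling.
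\end{proof}

\subsection{The mean correlation of a cell}
The next computation is the source of the helicity.

\begin{lemma}[\textbf{Mean correlation}]\label{lem:mean}
There is a function $g\in C^{1,1/2}(\R)$, supported in $[1,5]$, with
\[
\Lambda:=\int_0^\infty g'(s)s^{-2}\,ds>0
\]
and the following property. If $\alpha,\phi,\sigma$ are independent and uniformly distributed, then for $z\neq0$,
\begin{equation}\label{mean}
\E\,B[\vartheta(t),w](z)=\lambda\cos(\nu t)\,\rho^3\,g'\big(|z|/\rho\big)\,\frac z{|z|}\,.
\end{equation}
\end{lemma}

\begin{proof}
The term $B[\vartheta,w'']$ is odd in $\sigma$, so it has mean zero. Since $(w')^\perp=\sigma\rho^{3/2}\nabla_x[\Psi(y-3e_0)]$, the second formula in \eqref{def:B} gives
\[
B[\vartheta(t),w'](z)=\lambda\rho^4\cos\phi\;\nabla_z\big[G_{\phi+\nu t}(R_{-\alpha}z/\rho)\big]\,,
\]
where
\[
G_\phi(\zeta)=\int\Theta_\phi(y)\big(\Psi(y-3e_0-\zeta)+\Psi(y-3e_0+\zeta)\big)\,dy\,.
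\]
The functions $G_\phi$ are bounded in $C^{1,1/2}$ and supported in $\{1<|\zeta|<5\}$. Let $g_\phi(s)$ be the mean of $G_\phi$ over the circle $|\zeta|=s$, and set $g(s)=\E[\cos\phi\;g_\phi(s)]$. Reflection in the first coordinate axis shows that $g_{-\phi}=g_\phi$. Hence $\E[\cos\phi\;g_{\phi+\nu t}]=\cos(\nu t)\,g$, and \eqref{mean} follows.

It remains to check the sign of $\Lambda=2\int_0^\infty g(s)s^{-3}ds$. In polar coordinates,
\[
\int_0^\infty g_\phi(s)s^{-3}ds=\frac1{2\pi}\int\frac{G_\phi(\zeta)}{|\zeta|^4}\,d\zeta=\frac1\pi\Big(N\big(|3e_0-\tfrac14e_\phi|\big)-N\big(|3e_0+\tfrac14e_\phi|\big)\Big)\,,
\]
where $N(d)=\iint c(8|y|)\Psi(y')\,|y-y'-de_0|^{-4}\,dy\,dy'$. The weights in this integral are nonnegative, and $|y-y'|\le9/8$ on their support. So $N$ is strictly decreasing for $d\ge2$, and the last display has the sign of $\cos\phi$. Multiplying by $\cos\phi$ and averaging, we obtain $\Lambda>0$.
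\end{proof}

\section{New velocity increment}\label{sec:inc}

\subsection{Parameters}
We may assume that $h\not\equiv0$, since otherwise $U=0$ proves Proposition~\ref{prop:end}. Fix $\eta\in(0,1/64)$ with $12C_0\eta^2<\pi/64$, and set
\[
\rho_q=\eta\,q^{-1/2}\,,\qquad q\ge q_0\,,
\]
where $q_0$ is a large integer. The even $2T$-periodic extension of $h$ is Lipschitz. Therefore $h(t)=\sum_{l\in\Z}h_l\cos(\pi lt/T)$ with $h_{-l}=h_l$ and $\sum l^2h_l^2<\infty$. By Cauchy--Schwarz,
\begin{equation}\label{tail}
\|h\|_*:=\sum_l|h_l|<\infty\,,\qquad\sum_{|l|>L}|h_l|\les L^{-1/2}\,.
\end{equation}
Let $\alpha_q,\phi_q,\sigma_q,l_q$, for $q\ge q_0$, be independent random variables. The first three are uniformly distributed, and $l_q=l$ with probability $|h_l|/\|h\|_*$. Set
\begin{equation}\label{nulambda}
\nu_q=\frac{\pi l_q}T\,,\qquad\lambda_q=\frac{\|h\|_*}{4\Lambda\eta^2}\operatorname{sgn}h_{l_q}\qquad\text{if }\ \frac{\pi|l_q|}T\le\rho_q^{-1/2}\,,
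\end{equation}
and $\nu_q=\lambda_q=0$ otherwise. The $q$-th cell is the one with parameters $(\rho_q,\alpha_q,\phi_q,\sigma_q,\nu_q,\lambda_q)$. In this section, all statements hold for every realization, and implicit constants depend only on $h$ and $T$.

\subsection{Placing and inserting a cell}
We start from $u_{q_0-1}=0$, $\Gamma_{q_0-1}=\emptyset$, and $X_{q_0-1}(t,x)=x$. Suppose that Hypothesis~\ref{hyp} holds at step $q-1$, and that $\Gamma_{q-1}$ is a union of translates of the singular sets of the previous cells, one for each. By Lemma~\ref{lem:cell}(4), the closed $8\rho_q$-neighborhood of $\Gamma_{q-1}$ has area at most
\[
C_0(8\rho_q)^{1/2}\sum_{j<q}\rho_j^{3/2}\le\sqrt8\,C_0\eta^2q^{-1/4}\sum_{j<q}j^{-3/4}\le12C_0\eta^2<\frac\pi{64}\,.
\]
It therefore misses a nonempty open subset of $\{|x|<1/8\}$. Let $a_q(0)$ be the first point of this subset in a fixed enumeration of $\mathbb Q^2$. This point is a measurable function of the previous parameters. The closed disk $D_q$ of radius $8\rho_q$ about $a_q(0)$ lies in $\mathbb B\setminus\Gamma_{q-1}$. Let $a_q(t)$ and $\Omega_q$ describe its motion as in Hypothesis~\ref{hyp}, and write $D_q(t)=X_{q-1}(t,D_q)$.

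If $(w,\vartheta)$ is the $q$-th cell and $x'=R_{-\Omega_qt}(x-a_q(t))$, we define
\begin{equation}\label{increment}
w_q(t,x)=R_{\Omega_qt}\,w(x')\,,\qquad\vartheta_q(t,x)=\vartheta(t,x')\,,\qquad u_q=u_{q-1}+(w_q,\vartheta_q)\,.
\end{equation}
With $\Gamma$, $\Sigma$, and $Y_t$ the objects attached to this cell, we also set
\[
\Gamma_q=\Gamma_{q-1}\cup(a_q(0)+\Gamma)\,,\qquad\Sigma_q=a_q(0)+\Sigma\,,\qquad X_q(t,x)=X_{q-1}\big(t,a_q(0)+Y_t(x-a_q(0))\big)\,.
\]

\begin{lemma}[\textbf{Verifying Hypothesis~\ref{hyp}}]
Hypothesis~\ref{hyp} holds at step $q$.
\end{lemma}

\begin{proof}
The increment is supported in the interior of $D_q(t)$. There $\theta_{q-1}$ is constant and $v_{q-1}=\dot a_q+\Omega_q(x-a_q)^\perp$, so that $(\partial_t+v_{q-1}\cdot\nabla)x'=0$. The new terms in the momentum equation are thus
\[
(\partial_t+v_{q-1}\cdot\nabla)w_q+w_q\cdot\nabla v_{q-1}+\dv(w_q\otimes w_q)=2\Omega_qw_q^\perp+\dv(w_q\otimes w_q)\,.
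\]
By Lemma~\ref{lem:cell}(1), this is the gradient of a function supported in $D_q(t)$. The new terms in the transport equation are
\[
(\partial_t+v_{q-1}\cdot\nabla)\vartheta_q+\dv(\vartheta_qw_q)=\big(\partial_t\vartheta+\dv(\vartheta w)\big)(t,x')=0\,.
\]
Hence $u_q$ solves \eqref{planar}. For $x\in D_q$ we have
\begin{equation}\label{flow}
X_q(t,x)=a_q(t)+R_{\Omega_qt}Y_t(x-a_q(0))\,,
\end{equation}
and (i) follows from Lemma~\ref{lem:cell}(3). For $x\notin D_q$ we have $X_q(t,x)=X_{q-1}(t,x)\notin D_q(t)$, and (i) is inherited from step $q-1$.

For (ii), let $D$ be a closed disk of radius $r$ disjoint from $\Gamma_q$. Then $\theta_q(0,\cdot)$ is constant on $D$. Since $D$ misses $\partial\Sigma_q$, it is either disjoint from $\Sigma_q$ or contained in one of the two disks of $\Sigma_q$. In the first case $X_q=X_{q-1}$ on $D$. In the second case $r\le\rho_q$, and by \eqref{flow} the motion of $D$ is rigid, with a constant angular velocity of size at most
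\[
2(8\rho_q)^{-1/2}+\rho_q^{-1/2}\le2r^{-1/2}\,.\qedhere
\]
\end{proof}

\subsection{Estimates for the velocity}
The increment \eqref{increment} is supported in $\Sigma_q(t):=X_q(t,\Sigma_q)$. This set consists of two disjoint disks of radius $\rho_q$ and lies within distance $4\rho_q$ of $a_q(t)$.

\begin{lemma}[\textbf{Uniform H\"older bounds}]\label{lem:holder}
We have $|u_q|\les\rho_{q_0}^{1/2}$ and $[u_q(t)]_{C^{1/2}}\les1$ for all $q$ and $t$. The sequence $u_q$ converges uniformly to a weak solution $U\in C^{1/2}([0,T]\times\T^3)$.
\end{lemma}

\begin{proof}
\step{Step 1: Nesting.} Let $j<q$. Since $X_i=X_{i-1}$ on $\Gamma_{i-1}$ for every $i$, we have $X_{q-1}=X_j$ on $\Gamma_j$. Hence $\partial\Sigma_j(t)\subset X_{q-1}(t,\Gamma_{q-1})$, and this set is disjoint from $D_q(t)$. So if $D_q(t)$ meets $\Sigma_j(t)$, it is contained in one disk of $\Sigma_j(t)$, and then $\rho_q\le\rho_j/8$. The cells which cover a given point thus have geometrically decreasing sizes. By Lemma~\ref{lem:cell}(2),
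\begin{equation}\label{small}
\sum_{q:\ \rho_q\le\delta}|(w_q,\vartheta_q)(t,x)|\les\delta^{1/2}\qquad\text{for all }t,\ x,\text{ and }\delta>0\,.
\end{equation}
This gives the bound on $|u_q|$ and the uniform convergence. A uniform limit of weak solutions is a weak solution.

\step{Step 2: Regularity in space.} Fix $t$, $q$, and two points $x,y$ at distance $\delta$. Let $j\le q$ be the largest index such that $4\rho_j\ge\delta$ and $\Sigma_j(t)$ contains $x$ or $y$. Then both points lie in $D_j(t)$, so
\[
|u_{j-1}(t,x)-u_{j-1}(t,y)|=|\Omega_j|\,\delta\le2(8\rho_j)^{-1/2}\delta\le2\delta^{1/2}\,.
\]
The $j$-th increment contributes $O(\delta^{1/2})$ by Lemma~\ref{lem:cell}(2). Every increment with index $i\in(j,q]$ which is nonzero at $x$ or $y$ has $\rho_i<\delta$, and together these contribute $O(\delta^{1/2})$ by \eqref{small}. If no such $j$ exists, the last estimate covers all of the increments.

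\step{Step 3: Regularity in time.} By Step 2 and Schauder estimates, $U\otimes U$ and the pressure are bounded in $C^{1/2}(\T^3)$. For a standard mollifier $\varphi$, the equation gives $|\partial_t(\varphi_\delta*U)|\les\delta^{-1/2}$, while $|U-\varphi_\delta*U|\les\delta^{1/2}$. Choosing $\delta=|t-t'|$ yields $|U(t,x)-U(t',x)|\les|t-t'|^{1/2}$.
\end{proof}

We now fix $q_0$ so large that $|U|\le\eps$.

\section{The helicity increment}\label{sec:hel}

Write $U=(v,\theta)$. By uniform convergence, $B[\theta,v]=\sum_{q\ge q_0}\Delta_q$, where
\[
\Delta_q(t,z):=B[\theta_q,v_q]-B[\theta_{q-1},v_{q-1}]=B[\vartheta_q,v_q]+B[\theta_{q-1},w_q]\,.
\]
Here all fields are evaluated at time $t$, the integrals are over $\R^2$, and $0<|z|\le\rho_{q_0}$. Let $\mathcal F_q$ be the $\sigma$-algebra generated by the parameters of the cells with index at most $q$.

\begin{lemma}[\textbf{Size of the increment}]\label{lem:size}
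We have $|\Delta_q(t,z)|\les\rho_q^{5/2}|z|^{1/2}$. If $\rho_q\ge8|z|$, then $\Delta_q(t,z)=0$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{def:B}, Lemma~\ref{lem:holder}, and $\|(w_q,\vartheta_q)(t)\|_{L^1}\les\rho_q^{5/2}$. Now let $|z|\le\rho_q/8$. If $x$ is in the support of $\vartheta_q$, then $x\pm z$ lie within distance $\rho_q/2$ of $a_q(t)$, where $v_q$ is affine. So $v_q(x-z)-v_q(x+z)$ is constant on that support. Since $\vartheta_q$ has mean zero, $B[\vartheta_q,v_q]=0$. If $x$ is in the support of $w_q$, then $x\pm z\in D_q(t)$, where $\theta_{q-1}$ is constant. Hence $B[\theta_{q-1},w_q]=0$.
\end{proof}

\begin{lemma}[\textbf{Leading order contribution}]\label{lem:drift}
The functions $\overline\Delta_q:=\E[\Delta_q\,|\,\mathcal F_{q-1}]$ are deterministic, and
\[
\Big|\sum_{q\ge q_0}\overline\Delta_q(t,z)-\tfrac12h(t)z\Big|\les|z|^{5/4}\,.
\]
\end{lemma}

\begin{proof}
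The objects $u_{q-1}$, $a_q$, and $\Omega_q$ are $\mathcal F_{q-1}$-measurable. The laws of $\sigma_q$ and $\nu_q$ are symmetric, so $w_q$ and $\vartheta_q$ have conditional mean zero. Therefore only $B[\vartheta_q,w_q]$ contributes to $\overline\Delta_q$. At time $t$, the pair $(w_q,\vartheta_q)$ is a translate of the $q$-th cell with $\alpha_q$ replaced by $\alpha_q+\Omega_qt$. Conditionally on $\mathcal F_{q-1}$, this angle is uniform and independent of the other parameters. Lemma~\ref{lem:mean} and \eqref{nulambda} now give
\[
\overline\Delta_q(t,z)=\frac{h^{(q)}(t)}{4\Lambda\eta^2}\,\rho_q^3\,g'\big(|z|/\rho_q\big)\frac z{|z|}\,,\qquad h^{(q)}(t):=\sum_{\pi|l|/T\le\rho_q^{-1/2}}h_l\cos(\pi lt/T)\,.
\]
Set $\tau=|z|^2/\eta^2$ and $\Phi(s)=s^{-3/2}g'(\sqrt s)$. Since $|z|/\rho_q=\sqrt{q\tau}$, the formula becomes
\[
\overline\Delta_q(t,z)=\frac{h^{(q)}(t)}{4\Lambda}\,\tau\,\Phi(q\tau)\,z\,.
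\]
The function $\Phi$ is of class $C^{1/2}$, is supported in $[1,25]$, and has integral $2\Lambda$. We have $q_0\tau\le1$ because $|z|\le\rho_{q_0}$. Comparing a Riemann sum with the integral, we find
\[
\sum_{q\ge q_0}\tau\Phi(q\tau)=2\Lambda+O(|z|)\,,\qquad\sum_{q\ge q_0}\tau|\Phi(q\tau)|\les1\,.
\]
Finally, $\Phi(q\tau)\ne0$ implies $\rho_q\le|z|$, and then $|h^{(q)}-h|\les|z|^{1/4}$ by \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:end}]
In view of Lemma~\ref{lem:holder}, it suffices to show that \eqref{corr} holds almost surely, with a constant which may depend on the realization. Fix $(t,z)$. The variables $\Delta_q-\overline\Delta_q$ are martingale differences. By Lemma~\ref{lem:size}, they have deterministic bounds whose squares add up to at most
\[
C|z|\sum_{q:\ \rho_q<8|z|}\rho_q^5\les|z|^4\,.
\]
Applying the Azuma--Hoeffding inequality to each component, we obtain
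\begin{equation}\label{azuma}
\operatorname{Prob}\Big(\Big|\sum_q(\Delta_q-\overline\Delta_q)(t,z)\Big|>|z|^{3/2}\Big)\le4\exp(-c_1/|z|)\,,
\end{equation}
where $c_1>0$ does not depend on $t$ or $z$.

For large $j$, choose a $2^{-3j}$-net with $O(2^{9j})$ points in $[0,T]\times\{2^{-j-1}\le|z|\le2^{-j}\}$. By Borel--Cantelli, almost surely the event in \eqref{azuma} occurs at only finitely many points of these nets. Together with Lemma~\ref{lem:drift}, this gives \eqref{corr} on the $j$-th net for all large $j$. The function $B[\theta(t),v(t)](z)-\frac12h(t)z$ is of class $C^{1/2}$ in $(t,z)$, so moving to the nearest point of the net changes it by $O(2^{-3j/2})$. Hence \eqref{corr} holds for all $t$ and all small $z$. For the remaining $z$, it follows from the boundedness of $B$ and $h$.
\end{proof}

\section{Absolutely convergent helicity series}\label{sec:abs}

This section proves Proposition~\ref{prop:abs}. It is independent of Sections~\ref{sec:blocks}--\ref{sec:hel}, and we reuse some letters. For $u=(v,\theta)$ independent of $x_3$, only modes with $k_3=0$ occur, and direct computation gives
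\begin{equation}\label{spec}
S_u(k)=2\re\big(\hat\theta(k)\,\overline{\widehat{\curl v}(k)}\big)\,,\qquad\curl v=\partial_1v_2-\partial_2v_1\,.
\end{equation}
We fix an even function $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$.

\subsection{The shear profile}
We first solve a problem in one variable.

\begin{proposition}[\textbf{A nonzero pairing from disjoint profiles}]\label{prop:1d}
There are a closed set $K\subset\T$ containing $[0.6,0.7]$, smooth functions $f_n$ with pairwise disjoint supports in $K\setminus[0.6,0.7]$, and functions $Q_n$, for $n\ge4$, such that the following hold with $f=\sum_nf_n$.
\begin{enumerate}[(i)]
\item For every $\alpha<1/2$, we have $\sum_n\|f_n\|_{C^\alpha}<\infty$, $Q_n\in C^{1+\alpha}(\T)$, and $\|Q_n\|_{C^{1+\alpha}}\to0$.
\item $Q_n=Q_n'=0$ on $K$.
\item The numbers $s_n(k)=2\re\big(\widehat{Q_n'}(k)\overline{\widehat{f'}(k)}\big)$ satisfy $\sum_ks_n(k)=1$ and $\sup_n\sum_k|s_n(k)|<\infty$.
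\end{enumerate}
\end{proposition}

\begin{proof}
We work on $\R$ and periodize at the end.

\step{Step 1: Definition of $f$.} Set $r_n=2^{-n^2}$, $\delta_n=r_{n+1}/10$, $\xi_n=4^{-n}$, and $N_n=2^{-7}\xi_n/r_n\in\mathbb N$. Let $x_n=-\xi_n$ for even $n$ and $x_n=\frac14+\xi_n$ for odd $n$. Define
\[
Z_n=\{x_n+jr_n:0\le j<N_n\}\,,\qquad K_n=Z_n+[-\delta_n,\delta_n]\,,\qquad I_n=[x_n-2^{-7}\xi_n,\,x_n+2^{-7}\xi_n]\,.
\]
The intervals $I_n$ are disjoint and lie in $(-0.01,0.26)$, and $I_n\supset Z_n+[-r_n,r_n]$. Fix an even $\psi\in C_c^\infty(-1,1)$ with $\psi\ge0$ and $\int\psi=1$, and let $b=\int y^2\psi\,dy$. Set
\[
f_n(x)=r_n^{1/2}\sum_{z\in Z_n}\psi\Big(\frac{x-z}{\delta_n}\Big)\,,\qquad\mu_n=\int f_n=r_n^{1/2}N_n\delta_n=\frac{16^{-n}r_n^{1/2}}{2560}\,,
\]
\[
P_n(x)=\frac1{\mu_n}\sum_{z\in Z_n}\chi\Big(\frac{x-z}{\delta_n}\Big)\big((x-z)^2-b\delta_n^2\big)\,.
\]
Then $f_n$ is supported in $K_n$, $P_n$ is supported in $I_n$, and
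\begin{equation}\label{fP}
\|f_n\|_{C^\alpha}+\|P_n\|_{C^{1+\alpha}}\les16^nr_n^{1/2-\alpha}\,.
\end{equation}

\step{Step 2: Odd kernels.} For $n\ge5$, choose $\kappa_n\in C_c^\infty(-r_n/2,r_n/2)$ with integral zero such that
\[
\kappa_n(y)=y^2-b(\delta_{n-1}^2+\delta_n^2)\quad\text{for }|y|\le r_n/4\,,\qquad|\kappa_n^{(j)}|\les r_n^{2-j}\quad\text{for }j=0,1,2\,.
\]
The set $Z_n-Z_{n-1}$ lies in a translate of $r_n\Z$. Counting each of its points once, define
\[
G_n^+(x)=\frac1{\mu_{n-1}\mu_n}\sum_{d\in Z_n-Z_{n-1}}\kappa_n(x-d)\,,\qquad G_n(x)=G_n^+(x)-G_n^+(-x)\,.
\]
There are at most $r_n^{-1}$ terms, and each $\kappa_n^{(j)}$ has integral zero. Since $f\in C^\gamma$ for every $\gamma<1/2$, we get $|(G_n*f)^{(j)}|\les256^nr_n^{1+\gamma-j}$ for $j=0,1,2$. Therefore
\begin{equation}\label{Gf}
\sum_n\|G_n*f\|_{C^{1+\alpha}}<\infty\qquad\text{for every }\alpha<1/2\,.
\end{equation}

We claim that if $x\in I_m$, $x'\in I_{m'}$, and $G_n^+(x-x')\ne0$, then $(m,m')=(n,n-1)$. Let $i=\min(m,m',n-1)$. Since $G_n^+$ is supported in $I_n-I_{n-1}$, the numbers $x_m-x_{m'}$ and $x_n-x_{n-1}$ differ by at most $\xi_i/32$. This forces $m\equiv n$ and $m'\equiv n-1$ modulo $2$, and then
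\[
|\xi_m+\xi_{m'}-\xi_n-\xi_{n-1}|\le\xi_i/32\,.
\]
If only one of the pairs $\{m,m'\}$ and $\{n-1,n\}$ contained $i$, the left-hand side would be at least $(1-\frac14-\frac1{16})\xi_i$. Hence $i=m'=n-1$. Then $|\xi_m-\xi_n|\le\xi_n/8$, so $m=n$, as claimed.

For $z\in Z_n$, $z'\in Z_{n-1}$, $|y|\le\delta_n$, and $|y'|\le\delta_{n-1}$, we have
\[
G_n^+\big((z+y)-(z'+y')\big)=\frac{(y-y')^2-b(\delta_{n-1}^2+\delta_n^2)}{\mu_{n-1}\mu_n}\,.
\]
Integrating against $f_{n-1}$ in the second point gives $P_n(z+y)$. Integrating against $f_n$ in the first point gives $P_{n-1}(z'+y')$. Together with the claim, this shows that
\begin{equation}\label{tele}
G_n*f=P_n-P_{n-1}\qquad\text{on }\textstyle\bigcup_mK_m\,.
\end{equation}

\step{Step 3: Conclusion.} Define
\[
Q_n=-\frac14\Big(P_n+\sum_{m>n}G_m*f\Big)\,,\qquad K=\overline{\textstyle\bigcup_mK_m}\cup[0.6,0.7]\,.
\]
The kernels $G_m$ are supported in $[-0.26,0.26]$. So $Q_n$ is supported in $[-0.27,0.52]$, it can be periodized without overlap, and it vanishes on $[0.6,0.7]$. Item (i) follows from \eqref{fP} and \eqref{Gf}. By \eqref{tele}, the sum defining $Q_n$ telescopes to zero on each $K_m$. Since $K_m$ is a union of intervals and $Q_n\in C^1$, item (ii) follows.

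As $G_m$ is real and odd, $\widehat{G_m*f}\;\overline{\hat f}=\hat G_m|\hat f|^2$ is purely imaginary. Hence
\[
s_n(k)=\tfrac12\re\big(\widehat{P_n''}(k)\,\overline{\hat f(k)}\big)\,,\qquad\sum_ks_n(k)=\frac12\int P_n''f_n=1\,.
\]
The norms $\|f_m\|_2=Cr_m^{1/2}4^{-m}$ decrease at least geometrically, and the norms $\|f_m''\|_2=C'r_m^{1/2}4^{-m}\delta_m^{-2}$ increase at least geometrically. By Cauchy--Schwarz,
\begin{align*}
\sum_k|s_n(k)|&\le\sum_{m<n}\|P_n\|_2\|f_m''\|_2+\sum_{m\ge n}\|P_n''\|_2\|f_m\|_2\\
&\les\|P_n\|_2\|f_n''\|_2+\|P_n''\|_2\|f_n\|_2\les\mu_n^{-1}r_n^{1/2}N_n\delta_n=1\,.\qedhere
\end{align*}
\end{proof}

\subsection{Stirring the vertical velocity}
Next we realize $Q_n'$, with a time-dependent coefficient, as the $x_2$-average of a transported scalar.

\begin{lemma}[\textbf{Stirring in one disk}]\label{lem:disk}
Let $a\in\R^2$, $r>0$, and $\nu\ge0$. Let $F$ be smooth, supported in $[a_1-r,a_1+r]$, and even or odd about $a_1$. Set $M=\max_{l\le6}r^l\|F^{(l)}\|_\infty$. There is a smooth solution $(w,\vartheta)$ of \eqref{planar}, supported with its pressure in $\{|x-a|\le2r\}$, such that $w$ is steady and
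\[
\int\vartheta\,dx_2=\cos(\nu t)F'(x_1)\,,\qquad\int\vartheta\curl w\,dx=0\,,
\]
\[
|w|+r|\nabla w|\les\nu r\,,\qquad|\vartheta|+r|\nabla\vartheta|\les r^{-2}M\,,\qquad|\partial_t\vartheta|\les\nu r^{-2}M\,.
\]
\end{lemma}

\begin{proof}
By scaling, assume $a=0$ and $r=1$. If $F$ is even, let $m=1$ and $P=F$. If $F$ is odd, let $m=2$ and $P(x)=\int_{-\infty}^xF$. In both cases $P$ is even and supported in $[-1,1]$, and $P^{(m)}=F'$. Define a smooth radial function $\Pi$ on $\R^2$ by $\hat\Pi(\zeta)=\hat P(|\zeta|)$. Then $\int\Pi\,dx_2=P$ and $\|\Pi\|_{C^3}\les\|P\|_{C^6}$. The function $\hat P(\sqrt{\zeta_1^2+\zeta_2^2})$ is entire on $\mathbb C^2$, and $|\im\sqrt{\zeta_1^2+\zeta_2^2}|\le|\im\zeta|$. By the Paley--Wiener--Schwartz theorem, $\Pi$ is supported in the closed unit disk. (This is the classical inversion of the Abel transform.) Set
\[
\vartheta=\re\big(e^{-i\nu t}(\partial_1+i\partial_2)^m\Pi\big)\,,\qquad w=\frac\nu m\,\chi(|x|)\,x^\perp\,.
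\]
The function $(\partial_1+i\partial_2)^m\Pi$ is a radial multiple of $(x_1+ix_2)^m$. So $\vartheta$ rotates at the rate $\nu/m$ and is transported by the steady vortex $w$. It has mean zero, and $\curl w$ is constant on its support. The remaining claims follow directly from the formulas.
\end{proof}

\begin{proposition}[\textbf{Stirring away from $K$}]\label{prop:stir}
Let $J\subset\T$ be an open interval, let $d(t)$ be a finite linear combination of functions $\cos(\nu t)$, and let $\eps>0$. Suppose that $Q$ has a H\"older continuous derivative on $\T$ and that $Q=Q'=0$ on $K$. Then there are smooth solutions $(w_j,\vartheta_j)$ of \eqref{planar}, supported in fixed, pairwise disjoint compact subsets of $(\T\setminus K)\times J$, such that each $w_j$ is steady and
\[
\sum_j\int_\T\vartheta_j\,dx_2=d(t)Q'(x_1)\,,\qquad\int_{\T^2}\vartheta_j\curl w_j\,dx=0\,,\qquad\sum_j\|w_j\|_{C^{4/5}}\le\eps\,.
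\]
Moreover, $\sum_j\|\vartheta_j\|_{C^\beta(\R\times\T^2)}\le C\|Q\|_{C^{1+\alpha}}$ whenever $0<\beta<\alpha<1$, where $C$ depends on $\alpha,\beta,J,d,\eps$ but not on $Q$.
\end{proposition}

\begin{proof}
After splitting $J$ into finitely many intervals and using linearity in $\vartheta$, we may assume $d(t)=\cos(\nu t)$. Let $j_0$ be large in terms of $J,\nu,\eps$. For $j\ge j_0$ we write $r=2^{-j}$.

\step{Step 1: A Whitney-type decomposition.} With $\psi$ as above, let
\[
\psi_j=r^{-1}\psi(\cdot/r)\,,\qquad\zeta_j=\psi_j*\mathbf 1_{\{\dist(\cdot,K)\ge5r\}}\,,\qquad T_j=\zeta_j\,(\psi_j*Q)\,.
\]
Set $F_{j_0}=T_{j_0}$ and $F_j=T_j-T_{j-1}$ for $j>j_0$. Then $F_j$ is supported in $\{\dist(\cdot,K)\ge4r\}$, and
\begin{equation}\label{whitney}
\|F_j^{(l)}\|_\infty\les r^{1+\alpha-l}\|Q\|_{C^{1+\alpha}}\qquad\text{for }l\le6\,,
\end{equation}
with a constant depending on $j_0$. Indeed, $(\psi_j-\psi_{j-1})*Q$ obeys this bound because $\psi_j-\psi_{j-1}$ annihilates affine functions. So does $(1-\zeta_j)(\psi_j*Q)$, because $1-\zeta_j$ is supported within distance $6r$ of $K$ and $|Q|\le\dist(\cdot,K)^{1+\alpha}\|Q\|_{C^{1+\alpha}}$. Since $T_j\to Q$ uniformly, \eqref{whitney} shows that $\sum_jF_j=Q$ in $C^1$.

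\step{Step 2: Placing the disks.} Use a partition of unity at scale $r$ to split $F_j$ into pieces supported in $[(i-1)r,(i+1)r]$, for $i\in\Z/2^j\Z$. Split each piece into its even and odd parts about $ir$, and discard the parts which vanish. For those that remain, $\dist(ir,K)\ge3r$. We sort them into $16$ types, according to their parity and the residue of $i$ modulo $8$.

Choose disjoint open intervals $J_j\subset J$ of length $|J|/(2j^2)$, and set $L=\lfloor|J_j|/(80r)\rfloor$. If $j_0$ is large, then $L\ge|J_j|/(160r)$. The strip $\T\times J_j$ contains $16L$ disjoint closed horizontal rows of height $4r$, and we assign $L$ rows to each type. For each remaining part $F$, and in each row of its type, we place the solution given by Lemma~\ref{lem:disk} for $F/L$, centered on the midline of the row at $x_1=ir$. The resulting disks are disjoint and avoid $K\times\T$. Let $(w_j,\vartheta_j)$ be the sum of these solutions. Then $\int\vartheta_j\,dx_2=\cos(\nu t)F_j'$, and by \eqref{whitney},
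\[
\|w_j\|_{C^{4/5}}\le C_1\nu\,2^{-j/5}\,,\qquad\|\vartheta_j\|_{C^\beta(\R\times\T^2)}\les j^2\,2^{-j(\alpha-\beta)}\|Q\|_{C^{1+\alpha}}\,,
\]
where $C_1$ is absolute. Summing over $j\ge j_0$ completes the proof.
\end{proof}

\subsection{Computing the helicity series}
We now put the shear profile and the stirring together.

\begin{proof}[Proof of Proposition~\ref{prop:abs}]
Write $h=\sum_{i\ge1}h_i$ as in the definition of $\mathcal P$. The functions $\cos(\pi lt/T)$ span a dense subspace of $C[0,T]$. Approximating the $i$-th partial sum within $2^{-i}$ and taking differences, we find cosine polynomials $d_i$ such that
\[
\sum_id_i(t)=h(t)\,,\qquad\sum_i|d_i(t)|<\infty\qquad\text{for every }t\in[0,T]\,.
\]
Take $f_n$ and $Q_n$ from Proposition~\ref{prop:1d}. After multiplying all $f_n$ by a small constant and dividing all $Q_n$ by it, we may assume $|f|\le\eps$. Choose disjoint open intervals $J^i\subset\T$ and exponents $\beta_i\nearrow1/2$. Apply Proposition~\ref{prop:stir} with $J^i$, $d_i$, $2^{-i}\eps$, and $Q=Q_{n_i}$. By Proposition~\ref{prop:1d}(i), we can take $n_i$ so large that the resulting solutions $(w_{i,j},\vartheta_{i,j})$ satisfy $\sum_j\|\vartheta_{i,j}\|_{C^{\beta_i}}\le2^{-i}\eps$. Set
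\[
w=\sum_{i,j}w_{i,j}\,,\qquad\theta=\sum_{i,j}\vartheta_{i,j}\,,\qquad U=(w_1,\ w_2+f(x_1),\ \theta)\,.
\]
Thus $U$ is the sum of the shear flows $(0,f_n(x_1),0)$ and the solutions $(w_{i,j},\vartheta_{i,j})$. These are smooth, have zero helicity and disjoint supports, and vanish for $0.6\le x_1\le0.7$. Their finite sums are therefore smooth solutions with zero helicity. The series converges absolutely in $C^\beta([0,T]\times\T^3)$ for every $\beta<1/2$, and $|U|\le\eps$.

Since $\int\theta\,dx_2=\sum_id_i(t)Q_{n_i}'$, formula \eqref{spec} gives
\[
S_{U(t)}(k)=\mathbf 1_{\{k_2=0\}}\sum_id_i(t)\,s_{n_i}(k_1)+2\re\big(\hat\theta(t,k)\,\overline{\widehat{\curl w}(k)}\big)\,.
\]
By Proposition~\ref{prop:1d}(iii), the first term is absolutely summable in $k$, with sum $\sum_id_i(t)=h(t)$. For the second term, we have
\[
\sum_k|k|\,|\hat\theta(t,k)|\,|\hat w(k)|\les\|\theta(t)\|_{H^{1/4}}\|w\|_{H^{3/4}}\les\|\theta(t)\|_{C^{1/3}}\|w\|_{C^{4/5}}<\infty\,.
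\]
The same bound allows us to expand $\theta$ and $w$ in their series. Because the supports are disjoint, the second term sums to $2\sum_{i,j}\int\vartheta_{i,j}\curl w_{i,j}\,dx=0$.
\end{proof}

\end{document}
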